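\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Order thresholds for the maximum spectral radius of outerplanar and planar $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Liu and O found the face hypergraphs of maximum spectral radius among outerplane and closed $k$-angulations on $n$ vertices. Except for closed $4$-angulations, their theorem requires $n$ to exceed an unspecified function of $k$. We sharpen all three of its parts. In the planar case with $k\ge4$, we remove both the size condition and the divisibility condition, and we allow every $k$-uniform hypergraph with a planar incidence graph. In the planar case with $k=3$, we show that the conjecture of Ellingham, Lu and Wang holds for all $n\ge31$. In the outerplanar case, the fan is the unique maximizer once there are $1000k^2$ faces, and the number of faces from which it is always the unique maximizer is $(1+o(1))k^2/(2\log\log k)^2$ as $k\to\infty$.
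\end{abstract}

\section{Introduction}\label{sec:intro}

Two conjectures from the early 1990s predicted the graphs of largest spectral radius under an embedding constraint: $K_1+P_{n-1}$ among outerplanar graphs~\cite{CR}, and $K_2+P_{n-2}$ among planar graphs~\cite{BR,CV}, where $+$ denotes the join. Tait and Tobin~\cite{TT} established both for large $n$. The remaining orders were handled by Lin and Ning~\cite{LN} and by Liu, Ning and Wang~\cite{LNW}, respectively. For $3$-uniform hypergraphs, Ellingham, Lu and Wang~\cite{ELW} solved the outerplanar problem for large $n$ and conjectured the planar answer. Liu and O~\cite{LO} proved that conjecture and extended both results to each fixed uniformity, again for large $n$. They did not compute their thresholds, and they raised the problem of finding the exceptional orders in the outerplanar case. This paper studies how large $n$ has to be.

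We follow the terminology of~\cite{LO}. All graphs and hypergraphs are simple. A $2$-connected outerplane graph is a \emph{$k$-angulation} if each interior face has length $k$, and a $2$-connected plane graph is a \emph{closed $k$-angulation} if each face has length $k$. The vertex sets of these faces are the edges of the \emph{face hypergraph} $\HH(G)$. A $k$-angulation with $f$ interior faces has $(k-2)f+2$ vertices.

The \emph{spectral radius} of a $k$-uniform hypergraph $\HH$, in the sense of Cooper and Dutle~\cite{CD}, is
\[
\lambda(\HH)=\max\Bigl\{k\sum_{e\in E(\HH)}x^e:\ x\ge0,\ \sum_vx_v^k=1\Bigr\},\qquad x^e=\prod_{v\in e}x_v .
\]
For connected $\HH$, the maximizing \emph{Perron vector} is positive and satisfies $\lambda(\HH)x_v^k=\sum_{e\ni v}x^e$ at every vertex; see~\cite{CD,FGH}.

As in~\cite{ELW}, a $3$-uniform hypergraph is \emph{planar} if its edges are vertex sets of triangular faces of a plane graph on the same vertices. For $k\ge4$, we call $\HH$ \emph{planar} if its bipartite vertex--edge incidence graph is planar. This is the classical notion of Zykov~\cite{Z} and Walsh~\cite{Wa}. It includes the face hypergraphs of closed $k$-angulations, which form the class treated in~\cite{LO}. It also includes every family of $k$-faces of an arbitrary plane graph.

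The extremal objects are as follows. In the \emph{fan} $\FF_{k,f}$, all $f$ interior faces of a $k$-angulation share a vertex, the \emph{hub}. We write $D_N=\HH(K_2+P_N)$. For $t\ge3$ and positive integers $a_1,\dots,a_t$, the plane graph $\Theta(a_1,\dots,a_t)$ consists of $t$ internally disjoint paths between two vertices, the $i$th path in cyclic order having $a_i$ internal vertices. It is a \emph{balanced theta graph} if $a_i+a_{i+1}=k-2$ for all $i$ modulo $t$. For $k\ge4$, such a graph exists exactly when $kt$ is even. When $kt$ is odd, take $a_i=(k-3)/2$ for odd $i$ and $a_i=(k-1)/2$ for even $i$. Then one face has $k-1$ vertices and the others have $k$. Adding a new vertex to the vertex set of the short face gives a planar $k$-uniform hypergraph $\Theta^*_{k,t}$ with $t$ edges.

Theorem~1.1 of~\cite{LO} states that, for fixed $k$ and sufficiently large $n$, the maximizers are the fan among $k$-angulations, $D_{n-2}$ among planar $3$-uniform hypergraphs, and the balanced theta graphs among closed $k$-angulations with $k\ge4$. For closed $4$-angulations it covers all $n\ge5$. We prove the following; logarithms are natural.

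\begin{thm}\label{thm:main}
\begin{itemize}
\item[$(a)$] For $k\ge3$ and $f\ge1000k^2$, the fan is the unique $k$-angulation with $f$ interior faces whose face hypergraph has maximum spectral radius. Moreover, let $L=\log(4\log k\cdot\log\log k)$, fix $\eps>0$, and let $k$ be sufficiently large. Then the fan is
\[
\text{the unique maximizer if } f\ge\frac{k^2}{4(L-\eps)^2},\qquad
\text{not a maximizer if } 23\le f\le\frac{k^2}{4(L+\eps)^2}.
\]
\item[$(b)$] For every $n\ge31$, $D_{n-2}$ is the unique planar $3$-uniform hypergraph on $n$ vertices of maximum spectral radius.
\item[$(c)$] Let $k\ge4$ and $t=\lfloor2(n-2)/(k-2)\rfloor\ge3$. Every planar $k$-uniform hypergraph $\HH$ on $n$ vertices satisfies
\[
\lambda(\HH)\le2^{1-2/k}t^{2/k}.
\]
If $kt$ is even, equality holds if and only if $\HH$, apart from isolated vertices, is the face hypergraph of a balanced theta graph with $t$ faces. If $kt$ is odd, the unique maximizer is $\Theta^*_{k,t}$, apart from isolated vertices.
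\end{itemize}
\end{thm}

In $(c)$, the condition $t\ge3$ omits only the orders at which no planar hypergraph has three edges. Thus the planar problem for $k\ge4$ has no exceptional orders. By contrast, $(a)$ shows that the outerplanar problem has $(1+o(1))k^2/(2\log\log k)^2$ of them. Some lower bound on $n$ is also needed in $(b)$, since $D_6$ is not extremal~\cite{LO}.

The three parts use different methods. For $(a)$, we build a labeling of the kind introduced by Lu and Man~\cite{LM}, working inward from the leaves of the dual tree. For $(c)$, we write $\log\lambda^k$ as a sum of entropies and compare it term by term with the sum for two vertices lying in every edge; planarity enters through Hall's condition. For $(b)$, we count edges between level sets of the Perron vector to bound its third largest coordinate. We then transplant the link paths of the two largest coordinates to $D_{n-2}$, an idea taken from~\cite{LO}.

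Section~\ref{sec:def} contains the lemmas. Parts $(a)$, $(c)$ and $(b)$ are proved in that order in Section~\ref{sec:main}, and Section~\ref{sec:remark} lists what is left open.

\section{Definitions and Tools}\label{sec:def}

Write $\Lambda(\HH)=\lambda(\HH)^k$ and $z_+=\max\{z,0\}$. The degree $d(v)$ is the number of hyperedges containing $v$, and $N(v)$ is the neighborhood of $v$ in a graph. Faces of a $k$-angulation are always interior faces.

For a probability distribution $p$ on $E(\HH)$, put $p(v)=\sum_{e\ni v}p_e$. The \emph{Perron distribution} of a connected hypergraph is $p_e=kx^e/\lambda$, where $x$ is the Perron vector. The first lemma is known. Parts $(ii)$ and $(iii)$ are due to Lu and Man~\cite{LM}, and entropy formulas such as $(i)$ appear in~\cite{FG,CY}.

\begin{lem}\label{lem:label}
Let $\HH$ be a connected $k$-uniform hypergraph with at least one edge, and let $\Lambda=\Lambda(\HH)$.
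\begin{itemize}
\item[$(i)$] Every positive distribution $p$ satisfies $\log\Lambda\ge\sum_v\sum_{e\ni v}p_e\log(p(v)/p_e)$.
\item[$(ii)$] The Perron distribution satisfies $\prod_{v\in e}(p_e/p(v))=1/\Lambda$ for every $e$, and so gives equality in $(i)$.
\item[$(iii)$] Suppose that labels $w(v,e)\ge0$ satisfy $\sum_{e\ni v}w(v,e)\le1$ for all $v$ and $\prod_{v\in e}w(v,e)\ge\alpha>0$ for all $e$. Then $\Lambda\le1/\alpha$, strictly if some vertex sum is less than $1$.
\end{itemize}
\end{lem}

\begin{proof}
The vector with $x_v^k=p(v)/k$ gives $\lambda\ge\sum_ep_e\prod_{v\in e}(p(v)/p_e)^{1/k}$, and Jensen's inequality yields $(i)$. Now let $x$ be the Perron vector. The Perron distribution has $p(v)=kx_v^k$, which gives $(ii)$. For $(iii)$, sum the inequality $k\alpha^{1/k}x^e\le\sum_{v\in e}w(v,e)x_v^k$ over all edges.
\end{proof}

\begin{lem}\label{lem:fan}
Let $\Lambda_d=\Lambda(\HH(\FF_{k,d}))$, where $d\ge1$.
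\begin{itemize}
\item[$(i)$] Each face of $\FF_{k,d}$ has Perron probability at most $4/\Lambda_d$.
\item[$(ii)$] $4d-6\le\Lambda_d\le4d$.
\item[$(iii)$] If $f>d$, then $\Lambda_f>\Lambda_d+f-d$.
\end{itemize}
\end{lem}

\begin{proof}
Let $p_1,\dots,p_d$ be the Perron probabilities in order around the hub, and put $p_0=p_{d+1}=0$. Lemma~\ref{lem:label}$(ii)$ reads $\Lambda_dp_i^3=(p_{i-1}+p_i)(p_i+p_{i+1})$. At the largest $p_i$, this gives $(i)$, and hence $\Lambda_d\le4d$. The uniform distribution in Lemma~\ref{lem:label}$(i)$ gives $\Lambda_d\ge4d\cdot4^{-1/d}\ge4d-4\log4$.

For $(iii)$, let $p$ be the Perron distribution of $\FF_{k,f}$ and put $P=p_1+\dots+p_d$. Restrict the labels $p_e/p(v)$ to the first $d$ faces and divide those at the hub by $P$. Lemma~\ref{lem:label}$(iii)$ gives $\Lambda_d\le\Lambda_fP$. On the $i$th face of $\FF_{k,f}$, the label at the hub is $p_i$ and some other label is less than $1$. Hence $p_i>1/\Lambda_f$, and $\Lambda_fP<\Lambda_f-(f-d)$.
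\end{proof}

Next let the edges of a hypergraph be ordered as $e_1,\dots,e_m$. A \emph{slot} is a pair $(v,r)$ with $3\le r\le d(v)$. Let $j(v,r)$ be the index of the $r$th edge containing $v$.

\begin{lem}\label{lem:slots}
If the incidence graph is planar, each slot can be assigned an index $\iota(v,r)$ with $r\le\iota(v,r)\le j(v,r)$ so that no index is used more than twice.
\end{lem}

\begin{proof}
The permitted indices of a slot form an interval. By Hall's theorem, it is therefore enough to show that at most $2(b-a+1)$ of these intervals lie in $[a,b]$ whenever $3\le a\le b\le m$. Their number is $\sum_v(d_b(v)-a+1)_+$, where $d_b(v)$ counts the edges among $e_1,\dots,e_b$ that contain $v$. Suppose that $s$ terms are positive. Each is at most $b-a+1$, which settles the case $s\le2$. If $s\ge3$, the edge bound for planar bipartite graphs shows that the sum is at most
\[
2(b+s)-4-s(a-1)=2(b-a+1)-(s-2)(a-3).\qedhere
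\]
\end{proof}

Finally, let $a,b$ be distinct vertices of a plane triangulation $G$ with at least four vertices, and put $U=V(G)\setminus\{a,b\}$. Let $X$ be the set of vertices of $U$ that are not common neighbors of $a$ and $b$. Let $J$ be the set of vertices $v$ for which $abv$ is a face; thus $|J|=2$ if $ab\in E(G)$, and $J=\emptyset$ otherwise.

\begin{lem}\label{lem:count}
Let $\emptyset\ne R\subseteq S\subseteq U$, $r=|R|$ and $s=|S|$. Let $D$ count the ordered pairs $(u,v)$ with $u\in R\cup\{a,b\}$, $v\in S\cup\{a,b\}$ and $uv\in E(G)\setminus\{ab\}$. Then
\[
D\le2s+6r-|J|\qquad\text{and}\qquad D\le2s+4r+|X\cap(S\setminus R)|-|J\cap R| .
\]
\end{lem}

\begin{proof}
The set $R\cup\{a,b\}$ spans at most $3r-|J|/2$ edges other than $ab$, and it sends at most $2(s+2)-4$ edges to $S\setminus R$. This proves the first bound.

Put $C=S\setminus(R\cup X)$. The second bound is equivalent to $D\le3r+3s-|C|-|J\cap R|$. If $C=\emptyset$, it follows by adding the numbers of edges other than $ab$ spanned by $R\cup\{a,b\}$ and by $S\cup\{a,b\}$. Otherwise, let $Q$ be the plane graph formed by the paths $avb$ with $v\in C$, together with $ab$ if present. Its facial walks have length $3$ or $4$. The edges with both ends in $V(Q)$ contribute $2|C|$ to $D$.

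Consider a face of $Q$ with $s'$ vertices of $S$ and $r'$ vertices of $R$ in its interior. If $r'=0$, the edges at these vertices contribute at most $2s'$. Suppose $r'\ge1$. By Euler's formula, at most $3s'+1$ edges of $G[S\cup\{a,b\}]$ have an end inside the face, and at most $3s'$ if the face is a triangle. At most $3r'-1$ of them are counted twice, because the graph induced by $a,b$ and the $r'$ vertices remains planar when $ab$ is drawn along a path $avb$.

So every face contributes at most $3s'+3r'$, and a triangular face with $r'\ge1$ contributes at most $3s'+3r'-1$. The vertices of $J\cap R$ lie inside distinct triangular faces of $Q$. Hence $D\le2|C|+3(s-|C|)+3r-|J\cap R|$.
\end{proof}

\begin{lem}\label{lem:match}
Suppose $ab\in E(G)$. The faces $F$ avoiding $a$ and $b$ can be assigned distinct pairs $(h,u)$ with $h\in\{a,b\}$, $u\in F$ and $hu\notin E(G)$.
\end{lem}

\begin{proof}
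Let $\mathcal A$ be a nonempty family of such faces, covering the vertex set $W$. Add edges to the plane graph $G[W\cup\{a,b\}]$ until it is a triangulation. It has $2|W|$ faces, including those of $\mathcal A$. The number of its faces that meet $\{a,b\}$ is $\deg a+\deg b-2\ge|W\cap N_G(a)|+|W\cap N_G(b)|$. Thus $|\mathcal A|\le|W\setminus N_G(a)|+|W\setminus N_G(b)|$, which is Hall's condition.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{The outerplanar problem}

Let $G$ be a $k$-angulation with $f$ faces that is not the fan. Choose a vertex $h$ lying on the largest number $d$ of faces, so $d<f$. Put $\alpha=1/\Lambda_f$ and $\sigma=\sqrt\alpha$. We seek labels that show $\Lambda(\HH(G))<1/\alpha$. Recall that the faces at any one vertex form a fan~\cite[Lemma~2.1]{LO}.

A chord $uv$ avoiding $h$ splits $G$ into two $k$-angulations that share $uv$. The one not containing $h$ is a \emph{branch} $B$, with \emph{base} $uv$ and \emph{poles} $u,v$. Its \emph{size} $|B|$ is its number of faces. The \emph{core} of $B$ consists of its faces that contain a pole. These are the \emph{root face} on $uv$ and two possibly empty \emph{chains}, one at each pole, ordered away from the root face. The core of $G$ itself is the fan at $h$, and its only pole is $h$.

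Deleting the poles from the outer cycle of a core leaves a path. The remaining faces of $B$, or of $G$, form branches based on distinct edges of this path; we call them the \emph{children} of the core. For a core face $F$, let $F^\circ$ be its set of non-pole vertices, and let $s(F)$ be the total size of the children meeting $F^\circ$. We use three facts.
\begin{itemize}
\item Each vertex lies in at most two children of a given core.
\item At most $k$ children meet $F^\circ$, since $F^\circ$ is a subpath with at most $k-1$ vertices.
\item A child meets at most three faces of a chain, or of the fan at $h$.
\end{itemize}

For parameters $0<\beta\le1/4$ and $C,\kappa,\xi,\xi'\ge0$, define
\[
\Gamma(s)=\exp\bigl(2\xi C\sigma(\min\{s,k\}+\kappa s)+4\xi'\alpha s\bigr),\qquad
\mu(s)=\sigma\sqrt{\frac{\Gamma(s)}{1-2\beta}}+\frac{2\alpha}\beta .
\]

\setcounter{claim}{0}
\begin{claim}\label{cl:criterion}
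We have $\Lambda(\HH(G))<\Lambda_f$ provided that
\begin{itemize}
\item[\rm(A1)] $\Gamma(s)\le1+\beta s/3$ for $0\le s\le f$;
\item[\rm(A2)] $\mu(s)\le C\sigma(1+\kappa s)$ for $0\le s\le f$;
\item[\rm(A3)] $1-y-y'\ge\exp(-\xi y-\xi'y')$ for $0\le y\le2\mu(f)$ and $0\le y'\le2\alpha f$.
\end{itemize}
\end{claim}

\begin{proof}
For a branch $B$, let $c_z(B)$ be the number of faces in its chain at the pole $z$, and let $b(B)$ be the number of its faces outside its core. Put $\nu_z(B)=4\alpha c_z(B)+2\alpha b(B)$. If the poles are $u,v$, then
\begin{equation}\label{eq:nu}
\nu_u(B)+\nu_v(B)\le4\alpha|B|,\qquad \nu_z(B)\le2\alpha\bigl(c_z(B)+|B|\bigr).
\end{equation}
We show by induction on $|B|$ that $B$ has a labeling with product $\alpha$ on each face, sum at most $1$ at each non-pole vertex, and sum at most $\mu(|B|)+\nu_z(B)$ at each pole $z$.

Consider any core whose children have been labeled. For a non-pole vertex $z$ of the core, let $\ell(z)$ be the sum of its labels in the children. The children containing $z$ have total size at most $f-d$, and at most $d$ of their faces contain $z$. By~\eqref{eq:nu}, their values of $\nu_z$ total at most $2\alpha f$. So (A3) applies at $z$, and $\ell(z)<1$. For a core face $F$, put $E(F)=\prod_{z\in F^\circ}(1-\ell(z))^{-1}$. Summing over the children $B'$ that meet $F^\circ$, we obtain from (A3), \eqref{eq:nu} and (A2) that
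\begin{equation}\label{eq:boost}
\log E(F)\le\sum_{B'}\bigl(2\xi\mu(|B'|)+4\xi'\alpha|B'|\bigr)\le\log\Gamma(s(F)).
\end{equation}
In particular, $E(F)-1\le\beta s(F)/3$ by (A1).

Suppose this is the core of a branch $B$. Divide the unused amount $1-\ell(z)$ among the core faces at $z$ as follows. A vertex on one core face gives it everything. A vertex on two consecutive faces of a chain gives half to each. A vertex of the root face gives the fraction $\beta$ to each first chain face containing it, and the rest to the root face. The product of the fractions is then at least $1-2\beta$ on the root face, $\beta/2$ on a first chain face, and $1/4$ on any other chain face.

Choose the labels at the poles so that every face has product $\alpha$, using equal labels for the two poles on the root face $F_0$. If $F_1,F_2,\dots$ is the chain at a pole $z$, the sum at $z$ is at most
\[
\sigma\sqrt{\frac{E(F_0)}{1-2\beta}}+\frac{2\alpha}\beta+4\alpha c_z(B)+\frac{2\alpha}\beta\sum_{i\ge1}\bigl(E(F_i)-1\bigr).
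\]
Since $\sum_{i\ge1}s(F_i)\le3b(B)$, this is at most $\mu(|B|)+\nu_z(B)$. The induction is complete.

Now take the core of $G$, with faces $F_1,\dots,F_d$, and let $p$ be the Perron distribution of this fan. On $F_i$, give $z\ne h$ the label $(1-\ell(z))p_i/p(z)$, and give $h$ the label $\alpha\Lambda_dp_iE(F_i)$. Each product is $\alpha$ by Lemma~\ref{lem:label}$(ii)$. By Lemma~\ref{lem:fan} and~\eqref{eq:boost}, the sum at $h$ is at most
\[
\alpha\Bigl(\Lambda_d+4\sum_i(E(F_i)-1)\Bigr)\le\alpha\bigl(\Lambda_d+4\beta(f-d)\bigr)<1 .
\]
Lemma~\ref{lem:label}$(iii)$ finishes the proof.
\end{proof}

Both $\Gamma$ and $\sqrt\Gamma$ equal $1$ at $0$ and are convex on $[0,k]$ and on $[k,f]$. For $f\ge k$, a bound of the form $1+cs$ on either function therefore needs to be checked only at $s=k$ and $s=f$.

\begin{claim}\label{cl:explicit}
Conditions {\rm(A1)--(A3)} can be met if $f\ge1000k^2$.
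\end{claim}

\begin{proof}
Take $\beta=1/4$, $C=4$, $\kappa=0$ and $\xi=\xi'=3/2$, so that $\log\Gamma(s)=12\sigma\min\{s,k\}+6\alpha s$. Lemma~\ref{lem:fan}$(ii)$ gives $\alpha f\le0.2501$ and $\sigma\le1/(63k)$. Hence $\Gamma(k)<e^{0.2}<1+k/12$ and $\Gamma(f)<e^{1.7}<5.5$, which proves (A1). Next, $\mu(f)\le(\sqrt{11}+8\sigma)\sigma<4\sigma$, which proves (A2). In (A3) we have $y+y'<0.55$, and $1-z\ge e^{-3z/2}$ on $[0,0.55]$.
\end{proof}

In the rest of this subsection, $\eps$ is fixed, $k\to\infty$, and $\tau=k/(2\sqrt f)$. The definition of $L$ gives
\begin{equation}\label{eq:L}
\frac{e^{L\pm\eps}}{L\pm\eps}=(4e^{\pm\eps}+o(1))\log k .
\end{equation}

\begin{claim}\label{cl:sharp}
Conditions {\rm(A1)--(A3)} can be met if $k$ is large and $\tau\le L-\eps$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:explicit}, we may assume $\tau\ge1/64$. Then $f=k^{2-o(1)}$ and $\sigma k=\tau(1+O(1/f))$. Convexity of $e^\tau/\tau$ and~\eqref{eq:L} give $e^\tau/\tau\le(4e^{-\eps}+o(1))\log k$. Take
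\[
\beta=\frac1{\log k},\qquad C=1+2\beta,\qquad\kappa=\frac{e^{\tau+\eps/2}}k,\qquad\xi=1+\beta,\qquad\xi'=3 .
\]
Since $\beta\tau\to0$ and $\kappa\tau\to0$,
\begin{align*}
\log\sqrt{\Gamma(k)}&=\tau+o(1),\\
\log\sqrt{\Gamma(f)}&=(1+o(1))\frac{e^{\tau+\eps/2}}{4\tau}+O(\log\log k)\le(e^{-\eps/2}+o(1))\log k .
\end{align*}
Thus $\Gamma(k)=k^{o(1)}$ and $\Gamma(f)\le k^{2-2c}$ for some $c=c(\eps)>0$, and (A1) follows.

These estimates also give $\sqrt{\Gamma(k)}\le\kappa k$ and $\sqrt{\Gamma(f)}\le f/k\le\kappa f$, so $\sqrt{\Gamma(s)}\le1+\kappa s$ on $[0,f]$. As $(1-2\beta)^{-1/2}+2\sigma/\beta\le C$, we have $\mu(s)\le C\sigma\sqrt{\Gamma(s)}$. This proves (A2) and shows that $\mu(f)\le k^{-c+o(1)}=o(\beta)$. Since $2\alpha f\to1/2$, condition (A3) follows from
\[
-\log(1-y-y')\le\frac y{1-y}+\frac{y'}{1-y-y'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(a)$]
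Claims~\ref{cl:criterion}--\ref{cl:sharp} give both uniqueness statements. Now let $f\ge23$ and $\tau\ge L+\eps$, so that $4f\le k^2$, and suppose that the fan is a maximizer. Put $\sigma_0=1/(2\sqrt f)$. In every $k$-angulation with $f$ faces, the Perron labels $p_F/p(v)$ sum to $1$ at each vertex. By Lemma~\ref{lem:fan}$(ii)$, they have product at least $\sigma_0^2$ on each face.

Suppose that $j$ faces share a chord with a face $F$, and that the two labels of each of them on its shared chord have product at least $\rho^2$. These $2j$ labels total at least $2j\rho$. By $1-z\le e^{-z}$, the labels of $F$ on the ends of these chords then have product at most $e^{-2j\rho}$. The choice $\rho=\sigma_0$ is always allowed. We apply this to two configurations, each completed to $f$ faces by attaching further faces arbitrarily.

First, a face with $j=\min\{f-1,k\}$ neighbors gives $\log(4f)\ge j/\sqrt f$. This is false for $j=f-1$, since $f\ge23$. So $j=k$ and $\tau\le\log k$, whence $f/k\to\infty$.

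Second, take a face with $j=\lfloor(f-1)/(k-2)\rfloor\le k$ neighbors. To each neighbor attach $k-3$ faces, along the sides disjoint from the chord that it shares with the first face. The two labels of that neighbor on this chord must have product at least $\sigma_0^2e^{2(k-3)\sigma_0}$. Therefore, by~\eqref{eq:L},
\[
2\log k\ge\log(4f)\ge2j\sigma_0e^{(k-3)\sigma_0}=(1+o(1))\frac{e^\tau}{2\tau}\ge(2e^\eps+o(1))\log k,
\]
a contradiction.
\end{proof}

\subsection{The planar problem for $k\ge4$}

A planar $k$-uniform hypergraph with $n$ vertices and $m$ edges satisfies $km\le2(n+m)-4$, so $m\le t$. The candidates in Theorem~\ref{thm:main}$(c)$ have $2+\lceil t(k-2)/2\rceil\le n$ vertices. Lemma~\ref{lem:label}$(i)$ with the uniform distribution gives
\begin{equation}\label{eq:cand}
\Lambda(\HH(\Theta))\ge2^{k-2}t^2,\qquad\Lambda(\Theta^*_{k,t})\ge2^{k-2-1/t}\,t^2,
\end{equation}
where $\Theta$ is any balanced theta graph with $t$ faces.

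Take a maximizer, and let $\HH$ be a component with the same spectral radius. Write $m$ for its number of edges and $\Lambda=\Lambda(\HH)$. By~\eqref{eq:cand}, $\lambda(\HH)>2$, so $m\ge3$. Order the edges so that the Perron distribution satisfies $p_1\ge\dots\ge p_m$. Put $P_i=p_1+\dots+p_i$, $q_1=q_2=P_2/2$, and $q_i=p_i$ for $i\ge3$.

Take $\iota$ from Lemma~\ref{lem:slots}. There are $2m-4-u$ slots for some $u\ge0$. With $n_1$ the number of vertices of degree one, set
\[
\rho=2^{n_1}\Bigl(\frac{27}8\Bigr)^{u}\prod_{\text{slots }(v,r)}\frac{P_{\iota(v,r)-1}+p_m}{P_{r-1}+p_m},\qquad
\Delta=\log\frac{2^{k-2}m^2}{\Lambda}.
\]
Every factor of $\rho$ is at least $1$. Let $\eta(y)=y\log y-y+1\ge0$.

\setcounter{claim}{0}
\begin{claim}\label{cl:entropy}
$m\Delta\ge2\sum_{i=1}^m\eta(mq_i)+mq_m\log\rho$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:label}$(ii)$, $\log\Lambda-k\log2=\sum_vg(v)$, where
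\[
g(v)=p(v)\log p(v)-\sum_{e\ni v}p_e\log(2p_e).
\]
If $d(v)=1$, then $g(v)\le-p_m\log2$. Otherwise, build up $g(v)$ by adding the edges at $v$ in order. After two edges, the value is at most $0$ by convexity of $y\log y$. Adding an edge of weight $y$ to edges of total weight $P$ changes the value by
\[
\varphi(P,y)=(P+y)\log(P+y)-P\log P-y\log(2y).
\]
Here $\partial_P\varphi=\log(1+y/P)>0$, and $\partial_y\varphi=\log((P+y)/(2y))\ge0$ for $y\le P$.

Consider a slot $(v,r)$ with $i=\iota(v,r)$. The first $r-1$ edges at $v$ have total weight at most $P_{r-1}$, and $p_{j(v,r)}\le p_i\le P_{r-1}$. So the $r$th edge adds at most
\[
\varphi(P_{r-1},p_i)\le\varphi(P_{i-1},p_i)-p_m\log\frac{P_{i-1}+p_m}{P_{r-1}+p_m},
\]
where we used $\log(1+p_i/P)\ge p_m/(P+p_m)$. Each index $i\ge3$ is used at most twice, there are $u$ unused copies of indices, and $\varphi(P_{i-1},p_i)\ge\varphi(2p_i,p_i)\ge p_m\log(27/8)$. Hence
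\[
\log\Lambda-k\log2\le2\sum_{i=3}^m\varphi(P_{i-1},p_i)-p_m\log\rho .
\]
The sum telescopes to $-\sum_iq_i\log(2q_i)=\log(m/2)-m^{-1}\sum_i\eta(mq_i)$, and the claim follows.
\end{proof}

In particular $\Delta\ge0$, which is the upper bound in $(c)$. Since $(1-1/t)^2<2^{-1/t}$, comparison with~\eqref{eq:cand} gives $m=t$. Thus all vertices of the maximizer outside $\HH$ are isolated.

\begin{claim}\label{cl:degrees}
Two vertices of $\HH$ have degree $m$, and all others have degree at most two. Moreover, $n_1=0$ if $km$ is even, and $n_1=1$ if $km$ is odd.
\end{claim}

\begin{proof}
For the first assertion, it is enough to show that $u=0$ and that at most two vertices have degree three or more, since a vertex has at most $m-2$ slots. If $km$ is even, then $\Delta=0$ by~\eqref{eq:cand}, so $\rho=1$. Hence $n_1=u=0$ and $\iota(v,r)=r$ for all slots. In particular, at most two slots have $r=3$.

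Let $km$ be odd, so that $m\Delta\le\log2<0.7$. Put $y=mq_m$. Minimizing over $y$ shows that
\begin{equation}\label{eq:gibbs}
2\eta(y)+y\log\rho\ge2(1-\rho^{-1/2}).
\end{equation}
The right side exceeds $0.7$ for $\rho\ge12/5$, so $\rho<12/5$. Thus $u=0$ and $n_1\le1$. The sum $\sum_v(d(v)-2)=2m-4-n_1$ has the parity of $km$, so $n_1=1$ and $\rho\ge2$.

Next, $y>1/3$, because $2\eta(y)+y\log2>0.8$ on $(0,1/3]$. If $P_2>9p_m$, then $mq_1=mq_2>3/2$, and Claim~\ref{cl:entropy} and~\eqref{eq:gibbs} give $m\Delta\ge4\eta(3/2)+2-\sqrt2>1$. Therefore $P_2\le9p_m$.

Suppose that three vertices have degree at least three. Then $m\ge5$, and some slot has $r=3<\iota(v,r)$. At least five slots have $r\le4$; otherwise at most one vertex would have degree four or more, and there would be at most $m<2m-4$ slots. So some slot, possibly the same one, has $r\le4<\iota(v,r)$. It follows that
\[
\rho\ge2\,\frac{P_4+p_m}{P_2+p_m}\ge2\,\frac{P_2+3p_m}{P_2+p_m}\ge\frac{12}5,
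\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(c)$]
In a plane embedding of the incidence graph, the two vertices of degree $t$ and the $t$ hyperedges form a $K_{2,t}$. This orders the hyperedges cyclically. Every other vertex lies in a face of the $K_{2,t}$, so a vertex of degree two belongs to two consecutive hyperedges. Let $a_i$ count the vertices of degree two in the $i$th and $(i+1)$st hyperedges.

If $kt$ is even, Claim~\ref{cl:degrees} gives $a_i+a_{i+1}=k-2$ for all $i$. No $a_i$ is zero, since $a_{i+1}=k-2$ would make two hyperedges equal. So $\HH$ comes from a balanced theta graph, and every such graph attains the bound by~\eqref{eq:cand}.

If $kt$ is odd, number the hyperedges so that the first contains the vertex of degree one. Then $a_t+a_1=k-3$, and $a_i+a_{i+1}=k-2$ for $1\le i<t$. As $t$ is odd, $a_1=a_t=(k-3)/2$, and $\HH\cong\Theta^*_{k,t}$.
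\end{proof}

\subsection{The planar problem for $k=3$}

Let $N=n-2\ge29$. Every maximizer is the face hypergraph of a plane triangulation $G$~\cite[Lemma~2.4]{LO}. Let $\lambda$ be its spectral radius. The vector on $D_N$ equal to $1$ on $K_2$ and $1/2$ on the path gives $\lambda\ge12(N+1)/(N+16)\ge8$. In this subsection, we write
\[
\eps=4/\lambda\le1/2 .
\]

Let $a,b,v_3$ carry the three largest Perron coordinates $A\ge B\ge c$. Rescale the Perron vector $x$ so that $A=1+\zeta$ and $B=1-\zeta$, and put $\gamma=B-c$. Thus $\zeta+c=1-\gamma$. Let $U,X,J$ be as in Section~\ref{sec:def}. For a $3$-uniform hypergraph $\HH$ and a vector $y\ge0$, define
\[
\Phi_{\HH}(y)=\frac{3\eps}2\sum_{e\in E(\HH)}y^e-2\sum_vy_v^3 .
\]
Then $\Phi_{\HH(G)}(x)=0$, and extremality gives $\Phi_{D_N}(y)\le0$ for every $y\ge0$.

For real $y\ge0$, put
\[
\ell(y)=2y^3-3\eps y^2+\eps^3=(y-\eps)^2(2y+\eps),\qquad m(y)=\ell(y)-\frac{3\eps}2(y-y^2).
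\]
Evaluate $\Phi_{D_N}$ with $1$ on $K_2$, $y$ on the ends of the path, and $\eps$ elsewhere. This gives
\begin{equation}\label{eq:test}
4-N\eps^3+2m(y)\ge-3\eps(y-\eps)^2;\qquad\text{in particular,}\quad4-N\eps^3\ge3\eps^2(1-\eps).
\end{equation}

Our upper estimate depends on a level $T\ge0$. Put $\ell_{v_3}=\ell(c)$, and for the other $v\in U$ put
\[
\ell_v=\ell(x_v)-\eps(x_v^3-T^3)_+-\mathbf1_{v\in X}\,\frac{3\eps}2x_v^2\bigl((T-x_v)_+-\gamma\bigr).
\]
Let $\Omega=\sum_{v\in J}\bigl(x_v-x_v^2+\frac13(x_v^3-T^3)_+\bigr)$ if $ab\in E(G)$, and $\Omega=\frac23(c^3-T^3)_+$ otherwise.

\setcounter{claim}{0}
\begin{claim}\label{cl:master}
$4-N\eps^3+12\zeta^2+\sum_{v\in U}\ell_v\le\frac{3\eps}2\Omega$.
\end{claim}

\begin{proof}
Give an edge $uv$ with $x_u\ge x_v$ the weight $x_ux_v^2-x_v^3/3$. On a face with coordinates $y_1\ge y_2\ge y_3$, half the sum of the three edge weights exceeds $y_1y_2y_3$ by
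\[
\tfrac16(y_2-y_3)^2(3y_1-y_2-2y_3)\ge0 .
\]
On a face $abv$, half the sum of the weights of $av$ and $bv$ is $x_v^2-x_v^3/3$. Let $W$ be the total weight of the edges other than $ab$. Since $AB\le1$,
\begin{equation}\label{eq:faces}
\sum_Fx^F\le W+\sum_{v\in J}\bigl(x_v-x_v^2+x_v^3/3\bigr).
\end{equation}

For $0<q<p$, let $D(p,q)$ count the ordered pairs $(u,v)$ with $uv\in E(G)\setminus\{ab\}$, $x_u>p$ and $x_v>q$. Integrating edge by edge gives $W=\iint_{0<q<p<A}2qD(p,q)\,dq\,dp$. Put $R=\{v\in U:x_v>p\}$, $S=\{v\in U:x_v>q\}$, $r=|R|$ and $s=|S|$. Using Lemma~\ref{lem:count} when $p<c$, we have
\[
D(p,q)\le\begin{cases}
s,&B\le p<A,\\
2s-|X\cap S|,&c\le p<B,\\
2s+4r+2(r-1)+(2-|J|),&T\le p<c,\\
2s+4r+|X\cap(S\setminus R)|-|J\cap R|,&p<\min\{T,c\}.
\end{cases}
\]
Through the leading terms $s$, $2s$ and $2s+4r$, a vertex $v\in U$ contributes $(A+B)x_v^2=2x_v^2$ to the integral. Integrating the other terms as well, we obtain
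\begin{align*}
W\le{}&2\sum_{v\in U}x_v^2+\sum_{v\in X}x_v^2\bigl((\min\{T,c\}-x_v)_+-\gamma\bigr)+\frac23\sum_{v\in U\setminus\{v_3\}}(x_v^3-T^3)_+\\
&+\frac{2-|J|}3(c^3-T^3)_+-\frac13\sum_{v\in J}\min\{x_v,T\}^3 .
\end{align*}
If $v_3\in X$, its term in the second sum is nonpositive and can be dropped. Insert this bound and~\eqref{eq:faces} into $\Phi_{\HH(G)}(x)=0$, and use $2(A^3+B^3)=4+12\zeta^2$.
\end{proof}

We next bound the terms $\ell_v$ with $v\ne v_3$. Put $K=((4+3\eps)^2/2)^{1/3}$. This is concave in $\eps$, and its values at $0$ and $1/2$ show that $K\ge2+0.94\eps$. If $x_v<T$ and $v\notin X$, then $\ell_v\ge0$. In the other cases, maximizing over $y=x_v\ge0$ gives
\begin{align}
\eps^3-\ell_v&\le3\eps y^2-(2-\eps)y^3-\eps T^3\le\frac{4\eps^3}{(2-\eps)^2}-\eps T^3&&(y\ge T),\notag\\
\eps^3-\ell_v&=\frac{3\eps}2(2-\gamma+T)y^2-\Bigl(2+\frac{3\eps}2\Bigr)y^3\le\eps^3\frac{(2-\gamma+T)^3}{K^3}&&(y\le T,\ v\in X).\label{eq:X}
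\end{align}
Thus, whatever the value of $x_v$,
\begin{equation}\label{eq:delta}
-\frac{\ell_v}{\eps^3}\le\delta(\eps,T):=\max\Bigl\{0,\ \frac4{(2-\eps)^2}-1-\frac{T^3}{\eps^2},\ \frac{(2-\gamma+T)^3}{K^3}-1\Bigr\}.
\end{equation}

\begin{claim}\label{cl:third}
$A+2c\le2+0.94\eps$.
\end{claim}

\begin{proof}
Let $1.1\eps\le T\le0.6$. On $[0,1]$ we have $y-y^2\le1/4$ and $y-y^2+y^3/3\le1/3$, so $\Omega\le\frac23(1-T^3)$. Claim~\ref{cl:master} and~\eqref{eq:test} give
\begin{equation}\label{eq:stab}
12\zeta^2+\ell(c)+\sum_{v\in U\setminus\{v_3\}}\ell_v\le\psi:=\frac19+3\Bigl(\eps-\frac13\Bigr)^3-\eps T^3 .
\end{equation}
Here $\psi\le1/9$, because $3(\eps-1/3)^3\le1/72<\eps T^3$ when $\eps\ge1/3$.

Suppose first that $\gamma\le0.11$, and take $T=(1.11+0.4\gamma)\eps$. With $x_v/\eps$, $T/\eps$ and $\gamma$ held fixed, the expression $-\ell_v/\eps^3$ is affine in $\eps$ and nonpositive at $\eps=0$. By~\eqref{eq:delta} at $\eps=1/2$, it is at most $2\eps\delta^*$, where
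\[
\delta^*=\max\Bigl\{0,\ \frac79-4(0.555+0.2\gamma)^3,\ \frac{(2.555-0.8\gamma)^3}{15.125}-1\Bigr\}\le0.103-0.8\gamma .
\]
For the last inequality, the second entry is at most $0.094-0.73\gamma$, and the third is convex and satisfies the bound at $\gamma=0$ and $\gamma=0.11$. By~\eqref{eq:test}, $2(N-1)\eps^4\le2\eps(4-3\eps^2+2\eps^3)\le7/2$. Hence
\[
12\zeta^2+\ell(c)\le\tfrac72\delta^*+\tfrac19<0.472-2.8\gamma .
\]
On the other hand, $12\zeta^2\ge2.16\zeta-0.0972$ and $\ell(c)\ge2.16c-1.576$. The latter is trivial for $c<1/2$, and for $c\ge1/2$ it follows from
\[
\ell(c)\ge2c^3-\tfrac32c^2+\tfrac18=2.16c-1.576+(c-0.9)^2(2c+2.1).
\]
Adding gives $12\zeta^2+\ell(c)\ge0.4868-2.16\gamma$, a contradiction.

So $\gamma>0.11$. Take $T=1.16\eps$. Then $2-\gamma+T\le2+0.94\eps\le K$ and $(4-\eps)/(2-\eps)^2\le14/9<1.16^3$, so $\delta(\eps,T)=0$. By~\eqref{eq:stab}, $12\zeta^2+\ell(c)\le\psi\le1/9$, and in particular $\zeta<0.1$.

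Suppose the claim fails. Then $\zeta+2(c-\eps)>1-1.06\eps$ and $2c+\eps>M:=0.9+1.94\eps$. Since $M<2$, the Cauchy--Schwarz inequality gives
\[
\psi\ge12\zeta^2+M(c-\eps)^2\ge\frac{(1-1.06\eps)^2}{1/12+4/M}\ge0.24(0.9+1.94\eps)(1-1.06\eps)^2 .
\]
The right side is log-concave on $[0,1/2]$. Its values at $0$, $0.4$ and $0.5$ exceed $0.21$, $0.13$ and $0.099$, respectively. This contradicts $\psi\le1/9$ when $\eps\le0.4$. When $\eps\ge0.4$, it contradicts $\psi\le1/8-1.56\cdot0.4^4<0.09$.
\end{proof}

\begin{claim}\label{cl:fine}
We have $ab\in E(G)$, $B\ge0.97$ and $c\le0.85\sqrt\eps$. Moreover, some common neighbor $d$ of $a$ and $b$ has $\ell(x_d)\le0.01\eps^3$.
\end{claim}

\begin{proof}
Take $T=c$, so that $2-\gamma+T=A+2c$. Then $\ell_v=\ell(x_v)$ for $v\notin X$, and Claim~\ref{cl:third} and~\eqref{eq:X} show that all $\ell_v$ are nonnegative. If $ab\notin E(G)$, then $\Omega=0$, and Claim~\ref{cl:master} contradicts~\eqref{eq:test}. Thus $ab\in E(G)$. Now $\Omega\le1/2$, so Claim~\ref{cl:master} gives $N\eps^3\ge29/8$ and $(N-3)\eps^3\ge13/4$.

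Put $\theta=\sqrt\eps$ and $y_*=\theta(\theta+\sqrt{\theta^2+4})/4$. Then $m'(y_*)=0$, $\eps\le y_*\le\theta(0.5+0.3\theta)$, and
\[
m(y)-m(y_*)=(y-y_*)^2(2y+4y_*-3\eps/2)\ge2y(y-y_*)^2 .
\]
Combining Claim~\ref{cl:master} with~\eqref{eq:test} at $y_*$ yields
\begin{equation}\label{eq:fine}
12\zeta^2+\sum_{v\in U\setminus J}\ell_v+\sum_{v\in J}\bigl(m(x_v)-m(y_*)\bigr)\le Z:=3\eps(y_*-\eps)^2,
\end{equation}
in which every term on the left is nonnegative. We have
\[
y_*-\eps=\frac{\theta(1-2\theta^2)}{\sqrt{\theta^2+4}+3\theta},\qquad(2+3\theta)^2\ge24\theta,\qquad0\le1-2\theta^2\le1.2(1-\theta).
\]
Hence $Z\le0.18\,\theta^3(1-\theta)^2<0.0063$, and $\zeta<0.03$.

If $c>0.85\theta$, then $c-\eps\ge c-y_*>0.35\theta(1-\theta)$. Whether or not $v_3\in J$, its term in~\eqref{eq:fine} is then at least $2c(c-y_*)^2>0.2\,\theta^3(1-\theta)^2>Z$. So $c\le0.85\theta$.

It follows that $A+2c\le1.03+1.7\theta\le0.95(2+0.94\theta^2)$; the difference in the last inequality is a quadratic with negative discriminant. By~\eqref{eq:X}, $\ell_v>0.1\eps^3$ for all $v\in X\setminus\{v_3\}$. But by~\eqref{eq:fine}, some $d\in U\setminus(J\cup\{v_3\})$ has $\ell_d\le Z/(N-3)<0.01\eps^3$. This vertex is not in $X$, so it is a common neighbor and $\ell_d=\ell(x_d)$.
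\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(b)$]
Take $d$ from Claim~\ref{cl:fine}, and put $g=3\eps x_d^2-2x_d^3\ge0.99\eps^3$. For $h\in\{a,b\}$, the neighbors of $h$ in $U$, in their order around $h$, form a path $Q_h$ whose ends are the vertices of $J$. List the coordinates of $x$ along $Q_h$, and insert $|U\setminus N(h)|$ further copies of $x_d$ next to the entry of $d$. Place these $N$ numbers on the path of $D_N$, and place $A,B$ on $K_2$. The resulting vector $y^{(h)}$ satisfies
\begin{align*}
0\ge\Phi_{D_N}(y^{(h)})={}&\frac{3\eps}2AB\sum_{v\in J}x_v+3\eps\sum_{uv\in E(Q_h)}x_ux_v\\
&-2\sum_{v\in V(G)}x_v^3+\sum_{u\in U\setminus N(h)}(g+2x_u^3).
\end{align*}
Average these two inequalities with weights $A/2$ and $B/2$, and subtract $\Phi_{\HH(G)}(x)=0$. Let $\mathcal M$ be the set of pairs $(h,u)$ with $h\in\{a,b\}$ and $u\in U\setminus N(h)$. Using Lemma~\ref{lem:match} in the second step, we obtain
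\[
\frac B2\sum_{(h,u)\in\mathcal M}(g+2x_u^3)\le\frac{3\eps}2\sum_{F\subseteq U}x^F\le\frac{3\eps}2c^2\sum_{(h,u)\in\mathcal M}x_u\le1.09\,\eps^2\sum_{(h,u)\in\mathcal M}x_u .
\]
However, the arithmetic--geometric mean inequality gives
\[
\frac B2(g+2x_u^3)\ge\frac{3B}2\Bigl(\frac{g^2}2\Bigr)^{1/3}x_u\ge1.13\,\eps^2x_u .
\]
Since $x$ is positive, $\mathcal M=\emptyset$. So $Q_a$ spans $U$, and $G$ contains $K_2+P_N$. Both graphs have $3N$ edges, so $G=K_2+P_N$.
\end{proof}

\section{Concluding Remarks}\label{sec:remark}

Theorem~\ref{thm:main}$(c)$ settles the planar problem for $k\ge4$. For $k=3$, our result stops short of the full range. By the example at $n=8$ in~\cite{LO}, the least $n_0$ such that $D_{n-2}$ is the unique maximizer for all $n\ge n_0$ satisfies $9\le n_0\le31$. We expect that $n_0=9$, as for graphs~\cite{LNW}, but we have not proved this for the orders $9\le n\le30$.

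In the outerplanar problem, let $f_1(k)$ be the least number of faces from which the fan is always the unique maximizer. Theorem~\ref{thm:main}$(a)$ says that
\[
\frac{k}{2\sqrt{f_1(k)}}=\log\log k+\log\log\log k+\log4+o(1).
\]
It does not give $f_1(k)$ for an individual $k$, and the constant $1000$ has not been optimized. For large $k$, the fan is beaten just below the threshold by a $k$-angulation built from a dual tree of depth two. We do not know the maximizers in that range.

\end{document}
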